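\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[Continuity of the fractional maximal function]{A short proof of the endpoint Sobolev continuity of the fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that $f\mapsto\nabla M_\beta f$ is continuous from $W^{1,1}(\R^d)$ to $L^{d/(d-\beta)}(\R^d)$ for all $d\geq1$ and $0<\beta<d$, where $M_\beta$ is the centered or the non-centered fractional maximal operator. No radial symmetry is assumed, and the boundedness of the map is proved along the way. In the principal case $d\geq2$, $0<\beta<1$, we bound $|\nabla M_\beta f|$ pointwise by a sublinear difference operator of order $1-\beta$. Continuity then follows by dominated convergence.
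\end{abstract}

\maketitle

\section{Introduction}

For $0\leq\beta<d$, the non-centered fractional maximal function of $f\in L^1_{\mathrm{loc}}(\R^d)$ is
\[
M_\beta f(x):=\sup_{\bar B(z,r)\ni x}\frac{r^\beta}{|B(z,r)|}\int_{B(z,r)}|f(y)|\dd y .
\]
Requiring $z=x$ in the supremum gives the centered function $M^c_\beta f$. We write $\CM_\beta$ for either operator, and $q:=d/(d-\beta)$ throughout.

The action of these operators on $W^{1,p}$, $p>1$, was first studied by Kinnunen \cite{Kin} for $\beta=0$ and by Kinnunen and Saksman \cite{KS} for $\beta>0$. At $p=1$ the relevant inequality is
\begin{equation}\label{eq:bound}
\|\nabla\CM_\beta f\|_{q}\leq C(d,\beta)\|\nabla f\|_{1},
\end{equation}
which for $\beta=0$ is a question of Haj\l asz and Onninen \cite{HO}. We consider only $\beta>0$. Carneiro and Madrid \cite{CM} deduced \eqref{eq:bound} for $\beta\geq1$ from the Kinnunen--Saksman inequality
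\begin{equation}\label{eq:KS}
|\nabla\CM_\beta f|\leq C\,M_{\beta-1}f ,
\end{equation}
and they also proved it for $M_\beta$ on the line. For $0<\beta<1$ and radial $f$, the bound was obtained by Luiro and Madrid \cite{LM} for $M_\beta$ and by Beltran and Madrid \cite{BM2} for $M_\beta^c$. The general case is due to Weigt \cite{W}, who used a covering argument to pass to dyadic cubes and then applied his work on the variation of the dyadic maximal function.

Since $f\mapsto\nabla\CM_\beta f$ is not sublinear, \eqref{eq:bound} does not by itself give continuity. After the work of Luiro \cite{Lui} for $p>1$, endpoint continuity on the line was proved by Carneiro, Madrid and Pierce \cite{CMP} for $M_0$ and by Madrid \cite{Mad} for $M_\beta$. In higher dimensions, Beltran and Madrid \cite{BM} proved it for $\beta\geq1$ and, as their main result, for $M_\beta$ on radial functions when $0<\beta<1$. Beltran, Gonz\'alez-Riquelme, Madrid and Weigt \cite{BGMW} then settled the remaining fractional cases. For $\beta<1$, both \cite{BM} and \cite{BGMW} treat a compact set and its complement separately, and then separate small radii from large ones. The former relies on the radial bound of \cite{LM}, and the latter on a localized form of the theorem of \cite{W}.

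The purpose of this paper is to prove the complete result without these decompositions and without assuming any case of \eqref{eq:bound}.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $0<\beta<d$ and $\CM_\beta\in\{M_\beta,M^c_\beta\}$. For every $f\in W^{1,1}(\R^d)$, the function $\CM_\beta f$ is weakly differentiable and satisfies \eqref{eq:bound}. The map $f\mapsto\nabla\CM_\beta f$, and hence also $f\mapsto|\nabla\CM_\beta f|$, is continuous from $W^{1,1}(\R^d)$ to $L^q(\R^d)$.
\end{theorem}

This statement is the combination of \cite{W} and \cite{BGMW}, and it contains Theorems 1.1--1.3 of \cite{BM}. What is new is the proof. The range $\beta\geq1$ is easy because the right-hand side of \eqref{eq:KS} is sublinear in $f$. We show that a sublinear bound exists for $\beta<1$ as well. Define
\begin{equation}\label{eq:D}
\CD f(x):=\Big(\int_{\R^d}\frac{|f(x+h)-f(x)|^q}{|h|^{d+(1-\beta)q}}\dd h\Big)^{1/q},
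\end{equation}
so that $\|\CD f\|_q$ is the Gagliardo seminorm of $f$ in $W^{1-\beta,q}(\R^d)$.

\begin{theorem}\label{thm:pointwise}
Let $d\geq2$, $0<\beta<1$ and $f\in W^{1,1}(\R^d)$. Then
\[
|\nabla\CM_\beta f(x)|\leq C(d,\beta)\,\CD f(x)\qquad\text{for a.e. }x\in\R^d .
\]
\end{theorem}

The reason is that doubling a maximizing ball lowers the average of $|f|$ by at least the factor $2^{-\beta}$. The average is therefore controlled by the oscillation of $f$, and the oscillation is controlled by $\CD f(x)$. The inequality $\|\CD f\|_q\leq C\|\nabla f\|_1$ is a known embedding, whose short proof is included. It fails for $d=1$, where we use a different explicit function in place of $\CD f$.

Several ingredients come from earlier work. The quantity in \eqref{eq:majorant} below is the one estimated by Weigt \cite{W}. That the average over a maximizing ball is controlled by the oscillation on a dilate was observed in \cite[\S2.7]{BGMW}, where it is followed by the Poincar\'e inequality. Beltran, Ramos and Saari \cite{BRS} combined the same embedding with Fourier analysis to prove \eqref{eq:bound} for smooth kernels and for lacunary radii. A gain of $\beta$ derivatives was established by Heikkinen and Tuominen \cite{HT} for a variant of $\CM_\beta$ built from partitions of unity; see also \cite{HLNT} for estimates on Campanato spaces. Finally, the scheme of the proof is the one used in \cite{BM} for $\beta\geq1$. To our knowledge, Theorem \ref{thm:pointwise} and the construction for $d=1$ have not appeared before.

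\medskip
\textit{Structure of the paper.} In Section \ref{sec:prelim} we reduce Theorem \ref{thm:main} to finding a single $L^q$ majorant for a rapidly convergent sequence. The majorant is constructed in Section \ref{sec:large} for $\beta\geq1$, in Section \ref{sec:small} for $\beta<1$ and $d\geq2$, and in Section \ref{sec:line} for $d=1$. Only textbook results are used without proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Functions are real-valued. We fix $0<\beta<d$, so that $1<q<\infty$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d$ and $\beta$. For a ball $B=B(z,r)$ and $\kappa>0$ we put
\[
\kappa B:=B(z,\kappa r),\qquad f_B:=\fint_Bf=\frac1{|B|}\int_Bf,\qquad A_Bf:=r^\beta f_B .
\]

\subsection{Good balls and majorants}
Call $B=B(z,r)$, $r>0$, \emph{admissible} for $x$ if $|x-z|\leq r$ in the non-centered case, and if $z=x$ in the centered case. Let $0\leq f\in W^{1,1}(\R^d)$. The family $\CB_x(f)$ of \emph{good balls} consists of the balls $B$ admissible for $x$ with $A_Bf=\CM_\beta f(x)$.

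The number $A_Bf$ depends continuously on $(z,r)$. Among balls admissible for a Lebesgue point $x$ of $f$, it tends to $0$ uniformly as $r\to0$, because $\beta>0$, and as $r\to\infty$, because $\beta<d$. Hence $\CB_x(f)\neq\emptyset$ and $\CM_\beta f(x)<\infty$ for a.e.\ $x$. If $B\in\CB_x(f)$ and $\kappa\geq1$, then $\kappa B$ is admissible for $x$, and so
\begin{equation}\label{eq:decay}
f_{\kappa B}\leq\kappa^{-\beta}f_B .
\end{equation}

We say that a function $g\geq0$ is a \emph{majorant} for $f$ if, for a.e.\ $x$,
\begin{equation}\label{eq:majorant}
\frac{\CM_\beta f(x)}{r}=r^{\beta-1}f_B\leq g(x)\qquad\text{for all }B=B(z,r)\in\CB_x(f).
\end{equation}

\subsection{The derivative of $\CM_\beta f$}
The next lemma combines the argument of Kinnunen and Saksman \cite{KS} with Luiro's formula \cite{Lui}, which we derive in the manner of Haj\l asz and Mal\'y \cite{HM}.

\begin{lemma}\label{lem:derivative}
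Suppose that $0\leq f\in W^{1,1}(\R^d)$ has a majorant $g\in L^q(\R^d)$. Then $\CM_\beta f$ is weakly differentiable, $|\nabla\CM_\beta f|\lesssim g$ a.e., and for a.e.\ $x$,
\begin{equation}\label{eq:Luiro}
\nabla\CM_\beta f(x)=r^\beta\fint_B\nabla f\qquad\text{for all }B=B(z,r)\in\CB_x(f).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\CM_\beta f$, a lower semicontinuous function. If $B(z,r)\in\CB_x(f)$, then $B(z+h,r+|h|)$ contains $B(z,r)$ and is admissible for $x+h$. Thus
\[
u(x+h)\geq\Big(1+\frac{|h|}r\Big)^{\beta-d}u(x)\geq\Big(1-\frac{d|h|}{r}\Big)u(x).
\]
By \eqref{eq:majorant}, for a.e.\ $x$ and all $h\in\R^d$,
\begin{equation}\label{eq:onesided}
u(x)-u(x+h)\leq d\,|h|\,g(x).
\end{equation}
Taking for $x+h$ a fixed point at which $u$ is finite shows that $u\in L^q_{\mathrm{loc}}$. Using \eqref{eq:onesided} also with $x$ and $x+h$ interchanged gives $\|u(\cdot+h)-u\|_q\leq2d|h|\|g\|_q$. Since $1<q<\infty$, the difference quotient criterion \cite[\S5.8.2]{Ev} shows that $u$ has a weak gradient in $L^q$.

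The difference quotients of $u$ then converge in $L^q$. So there is a sequence $t_k\downarrow0$ such that, for a.e.\ $x$,
\[
\frac{u(x+t_ke)-u(x)}{t_k}\to e\cdot\nabla u(x)\qquad\text{for all }e\in\{\pm e_1,\dots,\pm e_d\}.
\]
Together with \eqref{eq:onesided}, this gives $|\nabla u|\lesssim g$ a.e. Now let $x$ be a point where these limits hold, and let $B=B(z,r)\in\CB_x(f)$. The function $\varphi(h):=A_{B+h}f$ is $C^1$, with $\nabla\varphi(0)=r^\beta\fint_B\nabla f$. Moreover $u(x+h)\geq\varphi(h)$, with equality at $h=0$. Hence $e\cdot\nabla u(x)\geq e\cdot\nabla\varphi(0)$ for all $e=\pm e_i$, which is \eqref{eq:Luiro}.
\end{proof}

\subsection{Pointwise convergence of the gradients}
We use the compactness argument of \cite{CMP} and \cite[Lemma 2.4]{BM}. It is shorter here because a majorant keeps the good radii away from zero.

\begin{lemma}\label{lem:ae}
Let $f,f_j\geq0$ satisfy $f_j\to f$ in $W^{1,1}(\R^d)$ and $f\neq0$. If $f$ and all the $f_j$ have a common majorant $g\in L^q(\R^d)$, then $\nabla\CM_\beta f_j\to\nabla\CM_\beta f$ a.e.
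\end{lemma}

\begin{proof}
Fix a point $x$ at which $g(x)<\infty$ and at which $f$ and all the $f_j$ have good balls and satisfy \eqref{eq:majorant} and \eqref{eq:Luiro}. Almost every point qualifies. Choose $B_*\in\CB_x(f)$ and $B_j=B(z_j,r_j)\in\CB_x(f_j)$. Then
\begin{equation}\label{eq:liminf}
A_{B_j}f_j\geq A_{B_*}f_j\to\CM_\beta f(x)>0 .
\end{equation}
On the other hand, $A_{B_j}f_j\leq r_j\,g(x)$ and $A_{B_j}f_j\lesssim r_j^{\beta-d}\|f_j\|_1$. The radii $r_j$ therefore lie in a compact subset of $(0,\infty)$, and the centers are bounded since $|z_j-x|\leq r_j$.

Every subsequence thus has a further subsequence along which $(z_j,r_j)\to(z,r)$, where $B=B(z,r)$ is admissible for $x$. Along it, $\chi_{B_j}\to\chi_B$ a.e., and so
\[
A_{B_j}f_j\to A_Bf,\qquad r_j^\beta\fint_{B_j}\nabla f_j\to r^\beta\fint_B\nabla f .
\]
The first limit and \eqref{eq:liminf} show that $B\in\CB_x(f)$. By \eqref{eq:Luiro}, the second then reads $\nabla\CM_\beta f_j(x)\to\nabla\CM_\beta f(x)$. As the original subsequence was arbitrary, the whole sequence converges.
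\end{proof}

\subsection{Reduction to a common majorant}
The following proposition is proved in Sections \ref{sec:large}--\ref{sec:line}.

\begin{proposition}\label{prop:majorant}
Let $f,f_1,f_2,\dots\in W^{1,1}(\R^d)$ be nonnegative, and suppose that
\[
\Lambda:=\|\nabla f\|_1+\sum_{j\geq1}\|\nabla f_j-\nabla f\|_1<\infty .
\]
Then $f$ and all the $f_j$ have a common majorant $g$ with $\|g\|_q\lesssim\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:majorant}]
Recall that $\CM_\beta f=\CM_\beta|f|$, that $\nabla|f|=\sgn(f)\nabla f$, and that $\nabla f=0$ a.e.\ on $\{f=0\}$. Apply the proposition to the constant sequence $|f|$. Lemma \ref{lem:derivative} then gives weak differentiability and \eqref{eq:bound}, and in particular continuity at $f=0$.

Let $f_j\to f\neq0$ in $W^{1,1}$. It suffices to show that every such sequence has a subsequence along which $\nabla\CM_\beta f_j\to\nabla\CM_\beta f$ in $L^q$. We may thus assume that $f_j\to f$ a.e. In the inequality
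\[
\big|\nabla|f_j|-\nabla|f|\big|\leq|\nabla f_j-\nabla f|+|\sgn f_j-\sgn f|\,|\nabla f|,
\]
the last term tends to $0$ a.e.\ and is at most $2|\nabla f|$. Hence $|f_j|\to|f|$ in $W^{1,1}$, and we may assume that $f,f_j\geq0$. Pass to a further subsequence for which $\Lambda<\infty$, and let $g\in L^q$ be given by the proposition. Then $|\nabla\CM_\beta f_j|\lesssim g$ by Lemma \ref{lem:derivative}, and $\nabla\CM_\beta f_j\to\nabla\CM_\beta f$ a.e.\ by Lemma \ref{lem:ae}. The dominated convergence theorem finishes the proof.
\end{proof}

\section{The case $1\leq\beta<d$}\label{sec:large}

Here we argue as in \cite{CM,BM}. By its definition, $M_{\beta-1}f$ is a majorant for $f$. Since $M_{\beta-1}$ is sublinear,
\[
g:=M_{\beta-1}f+\sum_{j\geq1}M_{\beta-1}(f_j-f)
\]
is a common majorant for $f$ and the $f_j$. Recall that $M_\alpha$ is bounded from $L^p$ to $L^{dp/(d-\alpha p)}$ when $1<p<\infty$ and $0\leq\alpha<d/p$. Take $\alpha=\beta-1$ and $p=d/(d-1)$, and apply the Sobolev inequality to get
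\[
\|M_{\beta-1}v\|_q\lesssim\|v\|_{d/(d-1)}\lesssim\|\nabla v\|_1\qquad\text{for all }v\in W^{1,1}(\R^d).
\]
Hence $\|g\|_q\lesssim\Lambda$, which proves Proposition \ref{prop:majorant} in this case.

\section{The case $0<\beta<1$, $d\geq2$: Proof of Theorems \ref{thm:main} and \ref{thm:pointwise}}\label{sec:small}

We repeat the argument of Section \ref{sec:large} with the operator $\CD$ of \eqref{eq:D} in place of $M_{\beta-1}$.

\subsection{The pointwise estimate}

\begin{lemma}\label{lem:pointwise}
If $0\leq f\in W^{1,1}(\R^d)$ and $B=B(z,r)\in\CB_x(f)$, then
\[
r^{\beta-1}f_B\lesssim\CD f(x).
\]
\end{lemma}

\begin{proof}
We have $B\subset2B\subset B(x,3r)$. By \eqref{eq:decay} and Jensen's inequality,
\begin{align*}
(1-2^{-\beta})f_B\leq f_B-f_{2B}&\leq\fint_B|f-f(x)|+\fint_{2B}|f-f(x)|\\
&\lesssim\Big(\frac1{r^d}\int_{|h|<3r}|f(x+h)-f(x)|^q\dd h\Big)^{1/q}\\
&\lesssim r^{1-\beta}\,\CD f(x).\qedhere
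\end{align*}
\end{proof}

\subsection{The norm estimate}
The next inequality is the embedding used in \cite{BRS}, where it is derived from \cite{CDDD}. We prove it by the classical reduction to level sets of Federer--Fleming and Maz'ya. Let $P(E)$ denote the distributional perimeter of $E$. For $|E|<\infty$ and $0\leq v\in W^{1,1}(\R^d)$, we recall the isoperimetric inequality, the translation estimate and the coarea formula \cite[Chapter 3]{AFP}:
\begin{gather*}
|E|\lesssim P(E)^{d/(d-1)},\qquad\|\chi_E(\cdot+h)-\chi_E\|_1\leq|h|\,P(E),\\
\int_0^\infty P(\{v>t\})\dd t=\|\nabla v\|_1 .
\end{gather*}

\begin{lemma}\label{lem:embedding}
For every $v\in W^{1,1}(\R^d)$ we have $\|\CD v\|_q\lesssim\|\nabla v\|_1$.
\end{lemma}

\begin{proof}
Put $\sigma:=(1-\beta)q$. Then $d-\sigma=(d-1)q$, and $0<\sigma<1$ because $d\geq2$. Let $E$ have finite measure and finite perimeter, and write $P(E)=\ell^{d-1}$. Then
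\[
\|\chi_E(\cdot+h)-\chi_E\|_q^q=\|\chi_E(\cdot+h)-\chi_E\|_1\leq\min\{2|E|,|h|P(E)\}\lesssim\ell^{d-1}\min\{\ell,|h|\},
\]
and consequently
\[
\|\CD\chi_E\|_q^q\lesssim\ell^{d-1}\int_{\R^d}\frac{\min\{\ell,|h|\}}{|h|^{d+\sigma}}\dd h\lesssim\ell^{d-\sigma}=P(E)^q .
\]
If $v\geq0$, then $v=\int_0^\infty\chi_{\{v>t\}}\dd t$, and Minkowski's integral inequality gives
\[
\|\CD v\|_q\leq\int_0^\infty\|\CD\chi_{\{v>t\}}\|_q\dd t\lesssim\int_0^\infty P(\{v>t\})\dd t=\|\nabla v\|_1 .
\]
For general $v$, apply this to its positive and negative parts.
\end{proof}

\subsection{Conclusion}
By Minkowski's inequality, $\CD f_j\leq\CD f+\CD(f_j-f)$. Lemma \ref{lem:pointwise} therefore shows that, for a suitable $C=C(d,\beta)$,
\[
g:=C\Big(\CD f+\sum_{j\geq1}\CD(f_j-f)\Big)
\]
is a common majorant for $f$ and the $f_j$. Lemma \ref{lem:embedding} gives $\|g\|_q\lesssim\Lambda$. This proves Proposition \ref{prop:majorant} in the present case, and so Theorem \ref{thm:main} holds for all $d\geq2$. Theorem \ref{thm:pointwise} follows by applying Lemma \ref{lem:derivative} to $|f|$, for which $C\,\CD|f|\leq C\,\CD f$ is a majorant in $L^q$.

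\section{The case $d=1$}\label{sec:line}

On the line $(1-\beta)q=1$, and Lemma \ref{lem:embedding} fails, as one sees by smoothing the characteristic function of an interval. We use instead that $f$ has to drop on both sides of a good interval.

\begin{proof}[Proof of Proposition \ref{prop:majorant} for $d=1$]
Let
\[
w:=|f'|+\sum_{j\geq1}|f_j'-f'|,\qquad W(y):=\int_{-\infty}^yw .
\]
Then $\|w\|_1=\Lambda$, and $|f'|,|f_j'|\leq w$. On the set $\{(a,b):W(a)<W(b)\}$, which is contained in $\{a<b\}$, define the measure
\[
\dd\nu(a,b):=\big(W(b)-W(a)\big)^{q-2}w(a)w(b)\dd a\dd b .
\]
The map $W$ pushes $w(y)\dd y$ forward to Lebesgue measure on $[0,\Lambda]$. Since $q>1$, it follows that
\[
\nu(\R^2)=\iint_{0<s<t<\Lambda}(t-s)^{q-2}\dd s\dd t=\frac{\Lambda^q}{q(q-1)} .
\]
In the same way, if $a_0<y<b_0$ and $m(y):=\min\{W(y)-W(a_0),\,W(b_0)-W(y)\}$, then
\begin{equation}\label{eq:nu}
\nu\big((a_0,y)\times(y,b_0)\big)\geq\int_0^{m(y)}\!\!\int_0^{m(y)}(s+t)^{q-2}\dd s\dd t\gtrsim m(y)^q .
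\end{equation}
Define
\[
G(x):=\Big(\int\frac{b-a}{(|x-a|+|x-b|)^2}\dd\nu(a,b)\Big)^{1/q}.
\]
For each $a<b$ the kernel has integral $2$ in $x$, so $\|G\|_q^q=2\nu(\R^2)\lesssim\Lambda^q$. It remains to check that a constant multiple of $G$ is a common majorant.

Let $v$ be the absolutely continuous representative of $f$ or of some $f_j$. Let $B=B(z,r)\in\CB_x(v)$, and put $\kappa:=8^{1/\beta}$. Each of the two components of $\kappa B\setminus\bar B$ has length at least $|\kappa B|/4$. By \eqref{eq:decay}, the average of $v$ over each is at most $4v_{\kappa B}\leq v_B/2$. So there are points $a_0,b_0\in\kappa B$, to the left and to the right of $B$ respectively, at which $v\leq v_B/2$. Since $|v'|\leq w$,
\[
v(y)\leq\tfrac12v_B+m(y)\qquad\text{for all }y\in B .
\]
Averaging over $B$ gives $v_B\leq2\fint_Bm$. By Jensen's inequality, \eqref{eq:nu} and Fubini's theorem,
\[
v_B^q\lesssim\frac1r\int_B\nu\big((a_0,y)\times(y,b_0)\big)\dd y\leq\frac1r\int_{\kappa B\times\kappa B}(b-a)\dd\nu(a,b).
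\]
For $a,b\in\kappa B$ we have $|x-a|+|x-b|\leq4\kappa r$. Therefore
\[
\big(r^{\beta-1}v_B\big)^q=\frac{v_B^q}r\lesssim\frac1{r^2}\int_{\kappa B\times\kappa B}(b-a)\dd\nu(a,b)\lesssim G(x)^q .
\]
This proves the proposition, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
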